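\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
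\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Euler-Poisson: ions without localization]{Global Ion Dynamics without Localization in the Euler-Poisson System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Euler-Poisson system with Boltzmann electrons governs the ion waves of a warm plasma. Guo and Pausader constructed global irrotational solutions in $\R^3$ for data that are small in a high Sobolev norm, in $\dot H^{-1}$, and in a space based on $L^{10/9}$. We show that smallness in $H^{10}(\R^3)$ alone gives global existence and scattering. We also obtain global existence and scattering in $\R^2$ with no radial weight, assuming one angular derivative and an arbitrarily small negative derivative in $L^2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Formulation}

\subsection{The ion system near equilibrium}

On the time scale of the ions, the electrons of a plasma are in thermal equilibrium and their density is the exponential of the electric potential $\phi$. In suitable units, the density $n$ and velocity $v$ of the ions then solve
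\begin{equation}\label{EP}
\begin{split}
\partial_t n+\dv(nv)&=0,\\
\partial_t v+v\cdot\nabla v+\tau\nabla\ln n+\nabla\phi&=0,\\
\Delta\phi&=e^\phi-n
\end{split}
\end{equation}
in $\R^d$. Here $\tau>0$ is the ratio of the ion and electron temperatures. We consider perturbations $(n,v)=(1+\rho,v)$ of the state of rest with $\curl v=0$. Their linear dispersion relation is
\begin{equation}\label{Defp}
p(\xi)=|\xi|q(\xi),\qquad q(\xi)=\Big(\tau+\frac1{1+|\xi|^2}\Big)^{1/2}.
\end{equation}

In a neutral gas, arbitrarily small perturbations may become singular (Sideris \cite{Sid}). Guo \cite{Guo} found that the electric field prevents this for the electron fluid. Guo and Pausader \cite{GP} proved the same for \eqref{EP} in $\R^3$, when $u=(\rho_0,v_0)$ is small in the norm
\begin{equation}\label{GPnorm}
\||\nabla|^{-1}u\|_{H^{2k+1}}+\|u\|_{W^{k+\frac{12}5,\frac{10}9}},\qquad k\ge5 .
\end{equation}
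The second term is a localization condition, and it produces the integrable decay $t^{-16/15}$. The negative derivative in the first term compensates for a singularity of the normal form at zero frequency. The conserved energy, which behaves like $\|u\|_{L^2}^2$, controls neither. Our aim is to remove both.

Let $\Omega=x_1\partial_2-x_2\partial_1$. For an integer $k$, and for $a>0$ if $d=2$, set
\begin{equation}\label{Norms}
\begin{split}
\|u\|_Y&=\begin{cases}\|u\|_{H^k},&d=3,\\
\|u\|_{H^{3k}}+\|\Omega u\|_{H^k}+\||\nabla|^{-a}(u,\Omega u)\|_{L^2},&d=2,\end{cases}\\
\|u\|_X&=\sup_{t\ge0}\|u(t)\|_Y+\|u\|_{L^2(0,\infty;W^{k-4,\infty})}.
\end{split}
\end{equation}

\begin{theorem}\label{Main}
Let $\tau>0$, and assume that either
\begin{enumerate}
\item[(i)] $d=3$ and $k\ge10$, or
\item[(ii)] $d=2$, $0<a\le\frac12$ and $k\ge6+\frac2a$.
\end{enumerate}
There are $\ep_0,C>0$ with the following property. If $\curl v_0=0$ and $\ep=\|(\rho_0,v_0)\|_Y\le\ep_0$, then \eqref{EP} has a unique global solution with $(\rho,v)\in C([0,\infty);H^k)$ and data $(1+\rho_0,v_0)$, and
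\[
\|(\rho,v)\|_X\le C\ep .
\]
As $t\to\infty$, $(\rho,v)$ tends to $0$ in $L^\infty$, and it approaches a solution of the linearized system in $H^s$ for every $s<k$.
\end{theorem}

The norm \eqref{GPnorm} dominates the $H^{10}$ norm, so part (i) extends the global existence theorem of \cite{GP} to all irrotational data in a ball of $H^{10}$. The space-time bound in $X$ takes the place of the pointwise rate of \cite{GP}. No uniform rate is available for such data even at the linear level, since the linear flow preserves $H^k$. Part (ii) covers all small radial data in $H^{3k}\cap\dot H^{-a}$, and all small irrotational Schwartz data, neutral or not. We have not tried to minimize $k$, and we do not reach $a=0$ in the plane.

Much has been proved since \cite{GP}. For electrons, Germain, Masmoudi and Pausader \cite{GMP} removed the neutrality condition, and Ionescu and Pausader \cite{IP} and Li and Wu \cite{LW} treated the plane. Guo, Ionescu and Pausader \cite{GIP} constructed global solutions of the two-fluid system in $\R^3$. For ions in $\R^3$, Rousset and Sun \cite{RS} proved the stability of line solitary waves under perturbations in $H^{12}\cap\dot H^{-1}\cap W^{29/4,1}$ with further weights. Ertzbischoff, Jurja and Widmayer \cite{EJW} treated $\tau=0$ for data in $\dot H^{-1}$ with a weight $|x|^{1+\beta}$. All of these results assume localization.

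As reported in \cite[Section 1.1]{EJW}, the theorem of \cite{GP} has recently been extended to the plane. We recall that work as being due to H.~Cui and as relying on weighted norms, but we have not been able to consult it. Accordingly, what we claim in part (ii) is the class of data, and not the first construction of global planar solutions.

For other quasilinear equations, data without localization have been studied by Zheng \cite{Zh} and by Ifrim, Pineau and Tataru \cite{IPT}. The first obtains almost global gravity waves from $L^2_tL^\infty_x$ estimates and quartic energy estimates, and the second obtains global ones. We follow the broad plan of \cite{Zh}. Angular regularity was used in place of decay for semilinear equations in $\R^3$ by Z.~Guo, Lee, Nakanishi and Wang \cite{GLNW} and by Z.~Guo, Hani and Nakanishi \cite{GHN}.

\subsection{Presentation of the paper}

The only decay we use is square integrability in time. There are three difficulties.

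The first is linear. In the plane the $L^2_tL^\infty_x$ estimate is false. Tao \cite{Tao} restored it for the Schr\"odinger equation by averaging in the angle. We need such an estimate for a phase that has an inflection point and is almost linear at $0$ and $\infty$. We obtain it from the differential system satisfied by a product of two Bessel functions, which reduces the question to a sublevel bound for a polynomial.

The second comes from low frequencies. When a wave of frequency $M$ meets two waves of frequency $N$, with $M\le N\le 1$, the phase may be as small as $MN^2$. A normal form then costs a factor $M^{-1}$, which is the origin of $\dot H^{-1}$ in \eqref{GPnorm}. This is the resonance structure of the KP-II equation. As Hadac, Herr and Koch \cite{HHK} did for that equation, we decompose in modulation, using the atomic space of Koch and Tataru \cite{KT}. This lowers the cost to $M^{-1/2}$, which is still too large when the high modulation falls on the low frequency wave. For that case we use the equation a second time and show that this part of the wave is much smaller than its norm suggests (Lemma \ref{LemHighMod}).

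The third is the loss of derivatives in the modulation analysis. It is repaired by an energy estimate in which Shatah's normal form \cite{Sha} corrects the energy instead of the unknown, in the spirit of \cite{HITW}. We need it only for the interaction of a low frequency with two high ones. There the symmetry of the energy cancels the factor $M^{-1}$.

Section \ref{SecLin} contains the linear estimate. Section \ref{SecSet} introduces the unknowns and the bootstrap norm, and Section \ref{SecMult} proves the multilinear estimates. The dispersive part of the norm is bounded in Section \ref{SecS}. Section \ref{SecE} bounds the energy and completes the proof.

\subsection{Notations and preliminary results}

Implicit constants may depend on $\tau,k,a$. When $d=3$ we set $a=0$ and $\Omega=0$. Let $\alpha=a+\frac{d-2}2\in(0,\frac12]$, so that $k\ge6+2/\alpha$ in both cases of the theorem. Put
\[
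\nu=\frac\alpha{10},\quad \kappa=\alpha-\nu,\quad \ell=1+\frac1{2\kappa},\quad s_1=k,\quad s_0=\begin{cases}k,&d=3,\\3k,&d=2.\end{cases}
\]
Then
\begin{equation}\label{Param}
\nu\le\tfrac1{20},\qquad \nu<\kappa<\tfrac12,\qquad \ell>2,\qquad k\ge\ell+7.8,\qquad k\ge3\ell+3 .
\end{equation}

We write $f^+=f$, $f^-=\bar f$ and $\la x\ra=(1+|x|^2)^{1/2}$. The letters $K,L,M,N$ denote numbers in $2^{\mathbb Z}$. We set $N_-=\min(N,1)$ and $[N]=\max(N,N^{-1})$, and $M\ll N$ means $M\le2^{-10}N$. The Littlewood-Paley projection $P_N$ has a real radial symbol $\varphi(\xi/N)$ supported in $N/2\le|\xi|\le2N$. We put $f_N=P_Nf$ and $\tilde P_N=\sum_{N/4\le K\le4N}P_K$. A function \emph{has frequency $N$} if its Fourier transform is supported in $N/8\le|\xi|\le8N$.

Let
\[
\Lambda=p(|\nabla|),\quad \cL=\partial_t+i\Lambda,\quad G=(1-\Delta)^{-1},\quad \cR=\nabla/|\nabla|,
\]
and write $q$ for $q(|\nabla|)$. The letter $A$ denotes any polynomial in $q,q^{-1},G,\cR_1,\dots,\cR_d$. We call such operators \emph{admissible}. Note that $[\Omega,A]$ is admissible.

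The index $j$ always lies in $\{0,1\}$. If $d=2$, let $|f|_j(x)$ be the norm of $\theta\mapsto f(e^{i\theta}x)$ in $H^j(\mathbb T,d\theta/2\pi)$. If $d=3$, let $|f|_j=|f|$. Define
\[
\|f\|_{L^b_j}=\big\||f|_j\big\|_{L^b(\R^d)},\qquad \|f\|_{H^s_j}=\|\la\nabla\ra^sf\|_{L^2_j},\qquad E=H^{s_0}_0\cap H^{s_1}_1 .
\]
Thus $L^2_0=L^2$ and $\|f\|_{L^2_1}^2=\|f\|_{L^2}^2+\|\Omega f\|_{L^2}^2$. In a mixed norm such as $L^2L^b_j$, the first exponent refers to time. Sobolev's inequality on the circle and Minkowski's inequality give
\begin{equation}\label{Pointwise}
|f|\lesssim|f|_0^{1/2}|f|_1^{1/2},\qquad |fg|_j\lesssim|f|_1|g|_j,\qquad |f*g|_j\lesssim|f|_1*|g|_j .
\end{equation}
Hence the inequalities of H\"older, Young and Bernstein hold in these spaces. The operators $G$ and $AP_N$ are bounded on every $L^b_j$, and $A$ is bounded on $L^2_j$. The usual paraproduct proof also gives
\begin{equation}\label{Tame}
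\|fg\|_{H^s_j}\lesssim\|f\|_{L^\infty_1}\|g\|_{H^s_j}+\|f\|_{H^s_j}\|g\|_{L^\infty_1},\qquad s>0 .
\end{equation}
In particular $E\subset L^\infty_1$ is an algebra.

\begin{lemma}\label{LemPhi}
Let $\rho$ be small in $E$ and $h=\ln(1+\rho)$. The solution $\phi\in E$ of $\Delta\phi=e^\phi-1-\rho$ satisfies
\[
\phi=G\rho-\tfrac12G[(G\rho)^2]+\phi_3=Gh+\tfrac12G[h^2-(Gh)^2]+\tilde\phi_3,
\]
where $\|(1-\Delta)(\phi_3,\tilde\phi_3)\|_E\lesssim\|\rho\|_{L^\infty_1}^2\|\rho\|_E$.
\end{lemma}

\begin{proof}
The equation $\phi=G\rho-G(e^\phi-1-\phi)$ is solved by contraction in $E$, and the solution is unique because $e^\phi$ is increasing. Let $\lambda=\|\rho\|_{L^\infty_1}$. By \eqref{Tame}, the norms of $\phi$ and $h$ in $L^\infty_1$ and $E$ are $O(\lambda)$ and $O(\|\rho\|_E)$. Those of $\phi-G\rho$ and $h-\rho$ are $O(\lambda^2)$ and $O(\lambda\|\rho\|_E)$. It remains to apply \eqref{Tame} to
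\begin{align*}
(1-\Delta)\phi_3&=-(e^\phi-1-\phi-\tfrac12\phi^2)-\tfrac12(\phi-G\rho)(\phi+G\rho),\\
(1-\Delta)(\tilde\phi_3-\phi_3)&=(e^h-1-h-\tfrac12h^2)+\tfrac12G(h-\rho)\,G(h+\rho).\qedhere
\end{align*}
\end{proof}

We will use the following consequence of the Remez inequality (see \cite{BE}). If a real polynomial $\Pi$ of degree at most $m$ has a coefficient of modulus at least $\gamma$, then
\begin{equation}\label{Remez}
\big|\{r\in[\tfrac1{16},16]:|\Pi(r)|\le\eta\}\big|\lesssim_m(\eta/\gamma)^{1/m}.
\end{equation}
We also use van der Corput's lemma \cite{Ste}. Over an interval, $|\int e^{i\Phi}g|\lesssim\lambda^{-1/m}(\|g\|_{L^\infty}+\|g'\|_{L^1})$ if $|\Phi^{(m)}|\ge\lambda$, where either $m=2$, or $m=1$ and $\Phi'$ is monotone.

\section{Linear Space-Time Decay}\label{SecLin}

The goal of this section is the following estimate.

\begin{proposition}\label{PropLin}
Let $C_N=N^{\frac{d-1}2}[N]^\nu$. There is $\delta\in(0,\nu/2]$ such that, if $f$ has frequency $N$ and $b\in\{d/\delta,\infty\}$, then
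\[
\|e^{-it\Lambda}f\|_{L^2(\R;L^b_j)}\lesssim C_N\|f\|_{L^2_j}.
\]
\end{proposition}

The number $\delta$ keeps this meaning in the rest of the paper. With $z=r^2$ and $w=1+z$, a computation gives
\begin{equation}\label{Theta}
p'(r)=\frac{\tau+w^{-2}}{(\tau+w^{-1})^{1/2}},\qquad p'(r)^2=\Theta(z):=\frac{(\tau w^2+1)^2}{w^3(\tau w+1)} .
\end{equation}
In particular $p'\simeq1$, and $p'(r)<\sqrt\tau$ for large $r$.

Fix a real $\chi\in C_c^\infty(\frac1{16},16)$ equal to $1$ on $[\frac18,8]$, and let $\omega(r)=p(Nr)/N$. On $[\frac1{16},16]$ we have $\omega'\simeq1$, and all derivatives of $\omega$ are bounded uniformly in $N$. Below, $c>0$ is a small constant independent of $N$.

\begin{lemma}\label{Lem3D}
If $d=3$, the kernel of $e^{-it\omega(|\nabla|)}\chi^2(|\nabla|)$ is $O\big(\la t\ra^{-1}\min(1,[N]\la t\ra^{-c})\big)$.
\end{lemma}

\begin{proof}
We may assume $|t|\ge1$. If $|x|/|t|$ is small, radial integration by parts gives $O(|t|^{-3})$. Otherwise we write the kernel as a multiple of
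\[
|x|^{-1}\int e^{-it\omega(r)}\sin(r|x|)\chi^2(r)\,r\,dr,
\]
which is $O(|t|^{-1})$. Now $\omega''(r)=N^2r\Theta'(N^2r^2)/p'(Nr)$, and $w^4(\tau w+1)^2\Theta'$ is a fixed nonzero polynomial. By \eqref{Remez}, the set $\{|\omega''|\le|t|^{-1/2}\}$ has measure $O([N]^C|t|^{-c})$ for some $C\ge1$. Its complement consists of boundedly many intervals, because $(\omega'')^2$ is rational of bounded degree. On each of them the integral is $O(|t|^{-1/4})$ by van der Corput's lemma. Finally $\min(1,[N]^C|t|^{-c})\le\min(1,[N]|t|^{-c/C})$.
\end{proof}

For the plane, let $I_1=[0,1]$ and $I_R=[R/2,R]$ for dyadic $R\ge2$.

\begin{lemma}\label{Lem2D}
For an integer $n\ge0$, let
\[
\mathcal K(t,y_1,y_2)=\int e^{-it\omega(r)}J_n(y_1r)J_n(y_2r)\chi^2(r)\,dr .
\]
Then, uniformly in $n$,
\[
\int_\R\sup_{y_1,y_2\in I_R}|\mathcal K(t,y_1,y_2)|\,dt\lesssim\min(1,[N]R^{-c}).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. The bound by $1$.} Recall that $J_n(x)=\frac1\pi\Re\int_0^\pi e^{i(x\sin\theta-n\theta)}d\theta$. Let $\eta=\min(1,|1-n/x|)$. Where $\sin\theta\ge\sqrt\eta/2$, the second derivative of the phase has size at least $x\sqrt\eta/2$. The two remaining intervals have length $O(\sqrt\eta)$, and there $|x\cos\theta-n|\ge x\eta/2$. Van der Corput's lemma gives the classical bound
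\[
|J_n(x)|\lesssim x^{-1/2}\eta^{-1/4}+\min(\sqrt\eta,(x\eta)^{-1})\lesssim x^{-1/2}\eta^{-1/4}.
\]
Let $Z_i(r)=(J_n(y_ir),R^{-1}\partial_r[J_n(y_ir)])$. Since $2J_n'=J_{n-1}-J_{n+1}$ and $|J_n|\le1$, we obtain
\begin{equation}\label{BesselL3}
\|Z_i\|_{L^3(1/16,16)}\lesssim R^{-1/2}.
\end{equation}
Hence $|\mathcal K|\lesssim R^{-1}$. If $|t|\ge CR$ with $C$ large, we insert the integral formula for $J_n$ and integrate by parts in $r$, which gives $|\mathcal K|\lesssim|t|^{-3}$. This proves the bound by $1$. It also shows that the times $|t|\ge CR$ contribute $O(R^{-2})$.

\textbf{Step 2. A differential system.} Let $\sigma=t/R$ with $0<|\sigma|\le C$. If $n/R$ is large, then $|J_n(x)|\le(x/2)^n/n!$ gives $|\mathcal K|\lesssim2^{-R}$. So we assume $n\lesssim R$. Bessel's equation reads
\[
Z_i'=RB_iZ_i+O(|Z_i|),\qquad B_i=\begin{pmatrix}0&1\\-a_i&0\end{pmatrix},\qquad a_i=\frac{y_i^2-n^2/r^2}{R^2}.
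\]
Therefore $Z=e^{-it\omega}Z_1\otimes Z_2$ solves
\[
Z'=RBZ+O(|Z|),\qquad B=-i\sigma\omega'I+B_1\otimes I+I\otimes B_2,
\]
where $B$ and $B'$ are bounded. The function $\mathcal K$ is the first component of $\int Z\chi^2dr$.

We split this integral with a smooth cutoff in $R^{1/4}\det B$. Where $|\det B|\ge R^{-1/4}$, we write $Z=R^{-1}B^{-1}(Z'+O(|Z|))$ and integrate by parts. This gives $O(R^{-1}R^{1/2}\|Z\|_{L^1})=O(R^{-3/2})$. On $\Sigma=\{|\det B|\le2R^{-1/4}\}$ we use \eqref{BesselL3} and H\"older's inequality. Thus
\begin{equation}\label{KSigma}
|\mathcal K|\lesssim R^{-3/2}+R^{-1}|\Sigma|^{1/3}.
\end{equation}

\textbf{Step 3. The measure of $\Sigma$.} The eigenvalues of $B$ are $-i\sigma\omega'\pm i\sqrt{a_1}\pm i\sqrt{a_2}$, and $a_1-a_2$ does not depend on $r$. With $z=N^2r^2$ we get
\begin{align*}
\det B&=(\sigma\omega')^4-2(\sigma\omega')^2(a_1+a_2)+(a_1-a_2)^2\\
&=\sigma^4\Theta(z)^2+\beta_1\Theta(z)+\beta_2\Theta(z)/z+\beta_3,
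\end{align*}
where the real numbers $\beta_i$ do not depend on $r$. The four functions $\Theta^2,\Theta,\Theta/z,1$ are linearly independent, since only the third has a pole at $0$ and $\Theta$ is not constant. It follows that $zw^6(\tau w+1)^2\det B$ is a polynomial in $z$ of degree at most $9$ with a coefficient of size $\gtrsim\sigma^4$, whatever the $\beta_i$ are.

As a polynomial in $r$, it has degree at most $18$ and a coefficient of size $\gtrsim\sigma^4N_-^{18}$. On $\Sigma$ it is $O(\la N\ra^{18}R^{-1/4})$. By \eqref{Remez},
\[
|\Sigma|\lesssim[N]\,R^{-1/72}|\sigma|^{-2/9}.
\]
We insert this in \eqref{KSigma} and integrate over $|t|\le CR$. The lemma follows with $c=1/216$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropLin}]
Since $\Omega$ commutes with $\Lambda$, we may take $j=0$. Rescaling to frequency $1$ produces the factor $N^{\frac{d-1}2-\frac db}$. It therefore suffices to show that
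\begin{equation}\label{Rescaled}
\|e^{-it\omega(|\nabla|)}\chi(|\nabla|)g\|_{L^2L^b_0}\lesssim[N]^{\nu/2}\|g\|_{L^2}
\end{equation}
for all sufficiently large $b\le\infty$. We use $\min(1,x)\le x^\nu$.

If $d=3$, interpolation between Lemma \ref{Lem3D} and the $L^2$ bound shows that $e^{-it\omega}\chi^2$ maps $L^{b'}$ to $L^b$ with norm $O([N]^\nu\la t\ra^{-(1+c\nu)(1-2/b)})$. This is integrable for large $b$, and the $TT^*$ argument gives \eqref{Rescaled}.

If $d=2$, expand $g$ in angular Fourier modes. At $|x|=y$, the $n$th mode of the solution is
\[
u_n(t,y)=\int e^{-it\omega(r)}J_{|n|}(yr)\chi(r)\gamma_n(r)\,dr,\qquad \sum_n\|\gamma_n\|_{L^2}^2\lesssim\|g\|_{L^2}^2 .
\]
For any measurable $y(t)\in I_R$, the $TT^*$ argument and Lemma \ref{Lem2D} bound $\|u_n(t,y(t))\|_{L^2_t}^2$ by $C[N]^\nu R^{-c\nu}\|\gamma_n\|_{L^2}^2$. The same bound follows for the supremum over $I_R$. The left side of \eqref{Rescaled} is thus at most a constant times
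\[
\sum_RR^{2/b}\Big(\sum_n\big\|\sup_{y\in I_R}|u_n|\big\|_{L^2_t}^2\Big)^{1/2}\lesssim[N]^{\nu/2}\|g\|_{L^2}\sum_RR^{2/b-c\nu/2}.
\]
The last series converges for large $b$.
\end{proof}

\begin{remark}
The angular average cannot be dropped when $d=2$. By \eqref{Theta}, $p'$ has a minimum at some $r_0>0$. A normalized packet with Fourier support in a $T^{-1/3}\times T^{-1/2}$ rectangle at $(r_0,0)$ keeps the height $T^{-5/12}$ for a time comparable to $T$. Its $L^2L^\infty$ norm is therefore $\gtrsim T^{1/12}$.
\end{remark}

\section{Dispersive unknowns and the bootstrap norm}\label{SecSet}

\subsection{Two forms of the equation}

Let $h=\ln(1+\rho)$ and
\[
U=q\rho-i\cR\cdot v,\qquad W=qh-i\cR\cdot v .
\]
The unknown $U$ is essentially that of \cite{GP}. Since $\curl v=0$, we have $v=\cR\Im U=\cR\Im W$ and $v\cdot\nabla v=\frac12\nabla|v|^2$. The norms of $U$ in $E$ and $Y$ are comparable to those of $(\rho,v)$.

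From \eqref{EP} and Lemma \ref{LemPhi},
\begin{equation}\label{EqU}
\cL U=|\nabla|F,\qquad F=\cN(U,U)+\cC,
\end{equation}
where
\begin{align*}
\cN(U,U)&=-q\cR\cdot(\rho v)-\tfrac i2\big(|v|^2-\tau\rho^2-G[(G\rho)^2]\big),\\
\cC&=-i\tau\big(h-\rho+\tfrac12\rho^2\big)-i\phi_3 .
\end{align*}
We regard $\cN(f,g)$ as a symmetric real-bilinear map. It is a finite sum of terms $A_0\big((A_1f)^\pm(A_2g)^\pm\big)$. The factor $|\nabla|$ in \eqref{EqU} is what we need at low frequencies.

At high frequencies $W$ is better, because its only quasilinear term is the transport. Write $h_f=q^{-1}\Re f$ and $v_f=\cR\Im f$, and set
\begin{align*}
\cT(f,g)&=q(v_f\cdot\nabla h_g)-i\cR\cdot(v_f\cdot\nabla v_g),\\
\cG(f,g)&=i|\nabla|G\big(h_fh_g-Gh_f\,Gh_g\big),\\
\cB(f,g)&=\cT(f,g)+\cT(g,f)+\cG(f,g).
\end{align*}
These maps commute with rotations. Using $\partial_th+v\cdot\nabla h+\dv v=0$, and setting $\cC'=-i|\nabla|\tilde\phi_3$, we find
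\begin{equation}\label{EqW}
\cL W=-\tfrac12\cB(W,W)+\cC',\qquad \cL\Omega W=-\cB(W,\Omega W)+\Omega\cC'.
\end{equation}

\subsection{The atomic space}

We recall a version of the space of \cite{KT,HHK}. An \emph{atom} is a function $\sum_l\mathbf 1_{J_l}(t)g_l$, where the $J_l$ form a finite partition of $\R$ into intervals $[t_l,t_{l+1})\cap\R$ and $\sum_l\|g_l\|_{L^2_j}^2\le1$. The space $\cU^2_j$ consists of the sums $\sum c_m\mathfrak a_m$ of multiples of atoms, and its norm is the infimum of $\sum|c_m|$. We call $e^{it\Lambda}u$ the \emph{profile} of $u$, and we set
\[
\|u\|_{S_j}=\|e^{it\Lambda}u\|_{\cU^2_j},\qquad \|u\|_*=\|u\|_{S_0}^{1/2}\|u\|_{S_1}^{1/2}.
\]
Let $\hat\psi\in C_c^\infty(-1,1)$ be real, even and equal to $1$ near $0$. The operator $Q_{<\mu}$ convolves the profile in time with $\mu\psi(\mu t)$, and $Q_{\ge\mu}=1-Q_{<\mu}$. For $T>0$, let
\[
\cI f(t)=\int_0^t\mathbf 1_{[0,T]}(s)e^{-i(t-s)\Lambda}f(s)\,ds .
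\]
The next lemma collects standard facts. All constants are independent of $T$.

\begin{lemma}\label{LemS}
The operators $A$, $P_N$, $Q_{<\mu}$ and $\mathbf 1_{[0,T)}$ are bounded on $S_j$, and $S_j\subset L^\infty L^2_j$. If $u$ has frequency $N$ and $b\in\{d/\delta,\infty\}$, then
\begin{equation}\label{Transfer}
\|u\|_{L^2L^b_j}\lesssim C_N\|u\|_{S_j}.
\end{equation}
Moreover, for all $\mu>0$,
\begin{gather}
\|Q_{\ge\mu}u\|_{L^2L^2_j}\lesssim\min\big(\mu^{-1/2}\|u\|_{S_j},\ \mu^{-1}\|\cL u\|_{L^2L^2_j}\big),\label{Mod}\\
\|\mathbf 1_{[0,T)}u\|_{S_j}\lesssim\|u\|_{L^\infty L^2_j}+\mu^{1/2}\|u\|_{L^2L^2_j}+\mu^{-1/2}\|\cL u\|_{L^2L^2_j},\label{Embed}\\
\|\cI f\|_{S_j}\lesssim\|f\|_{L^1L^2_j},\qquad \|\cI Q_{\ge\mu}f\|_{S_j}\lesssim\mu^{-1/2}\|f\|_{L^2L^2_j}.\label{Duhamel}
\end{gather}
The norms on the right of \eqref{Embed} are taken over $[0,T]$.
\end{lemma}

\begin{proof}
The first assertions and \eqref{Transfer} are checked on atoms, using translation invariance and Proposition \ref{PropLin}. An atom satisfies $\|\mathfrak a(\cdot+s)-\mathfrak a\|_{L^2L^2_j}^2\le4|s|$, which gives the first bound in \eqref{Mod}. The second follows from
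\begin{equation}\label{ModFormula}
Q_{\ge\mu}u(t)=\int\vartheta(\mu s)e^{-is\Lambda}(\cL u)(t-s)\,ds,\qquad \vartheta(s)=\mathbf 1_{s>0}-\int_{-\infty}^s\psi,
\end{equation}
since $\vartheta$ is bounded and decays rapidly.

For \eqref{Embed}, let $g$ be the profile of $u$. Let $g_m$ be the step function formed by its averages over $2^m$ equal subintervals of $[0,T)$. Then $\|g_{m+1}-g_m\|_{\cU^2_j}\lesssim(2^{-m}T)^{1/2}\|g'\|_{L^2L^2_j}$. We sum from the first $m\ge0$ with $2^{-m}T\le1/\mu$. For this $m$, the norm of $g_m$ is controlled by the first term of \eqref{Embed} if $m=0$, and by the second otherwise.

For the first bound in \eqref{Duhamel}, use instead nested partitions into $2^m$ intervals that carry equal parts of $\|f\|_{L^1(0,T;L^2_j)}$, and sample the profile at their left endpoints. Consecutive approximations differ by $O(2^{-m/2}\|f\|_{L^1L^2_j})$ in $\cU^2_j$.

For the second, the profile of $Q_{\ge\mu}f$ is $g'$, where $g=\vartheta(\mu\cdot)*e^{it\Lambda}f$. We have
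\[
\mu\|g\|_{L^2L^2_j}+\mu^{1/2}\|g\|_{L^\infty L^2_j}+\|g'\|_{L^2L^2_j}\lesssim\|f\|_{L^2L^2_j}.
\]
The profile of $\cI Q_{\ge\mu}f$ is $\mathbf 1_{[0,T)}g+\mathbf 1_{[T,\infty)}g(T)-\mathbf 1_{[0,\infty)}g(0)$, so \eqref{Embed} applies.
\end{proof}

\subsection{The bootstrap assumption}

Consider a solution with $U\in C([0,T];E)$ and $\|U(0)\|_Y\lesssim\ep$. We extend it by the linear flow outside $[0,T]$, that is, we set
\[
u=e^{-it\Lambda}U(0)+\cI(|\nabla|F).
\]
Let $w_j(N)=N^a$ for $N\le1$ and $w_j(N)=N^{\ell-s_j}$ for $N\ge1$, and define
\begin{equation}\label{Boot}
\mathcal X(T)=\sup_{0\le t\le T}\|U(t)\|_E+\sup_{j,N}\frac{\|u_N\|_{S_j}}{w_j(N)} .
\end{equation}
Until Section \ref{SecEnd} we assume that $\mathcal X(T)\le\ep_1$ with $\ep_1$ small. Time norms of $U,W,F,\cC,\cC'$ are taken over $[0,T]$.

Put $\zeta(N)=C_Nw_1(N)$. By \eqref{Transfer} and \eqref{Param}, for $b\in\{d/\delta,\infty\}$,
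\begin{equation}\label{zeta}
\|u_N\|_{L^2L^b_1}\lesssim\ep_1\zeta(N),\qquad
\begin{cases}\zeta(N)=N^{\frac12+\kappa},&N\le1,\\ \zeta(N)\le N^{-13/2},&N\ge1.\end{cases}
\end{equation}
Let $m_0=k-4$ if $d=3$ and $m_0=k+1$ if $d=2$, so that $m_0\ge d+3$. Set
\[
\cA(t)=\sum_N\la N\ra^{m_0}\big(\|U_N(t)\|_{L^\infty}+\|W_N(t)\|_{L^\infty}\big).
\]
This quantity controls $AU$ and $AW$ in $W^{m_0,\infty}$.

\begin{lemma}\label{LemBasic}
Let $D=W-U=q(h-\rho)$. Then
\begin{gather}
\|F\|_{L^2E}+\|D\|_{L^2E\cap L^\infty E}\lesssim\ep_1^2,\qquad \|(\cC,\cC')\|_{L^1E\cap L^2E}\lesssim\ep_1^3,\label{Basic1}\\
\|\cA\|_{L^2(0,T)}\lesssim\ep_1,\label{Basic2}\\
\|F_M\|_{L^1L^\infty_1}\lesssim\ep_1^2\min(M^\delta,M^{-13/2}),\label{Basic3}\\
\|\mathbf 1_{[0,T)}W_N\|_{S_j}\lesssim\ep_1N^{\ell-s_j}\quad\text{for }N\ge1.\label{Basic4}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{zeta}, $AU$ and $\nabla AU$ are $O(\ep_1)$ in $L^2L^\infty_1$. So \eqref{Basic1} follows from \eqref{Tame} and Lemma \ref{LemPhi}.

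In \eqref{Basic2}, the contribution of $D$ is bounded by Bernstein's inequality, and the low frequencies of $U$ by \eqref{zeta}. For $N\ge1$, \eqref{Pointwise} and \eqref{Transfer} give
\[
\|u_N\|_{L^2L^\infty}\lesssim C_N\|u_N\|_*\lesssim\ep_1N^{\frac{d-1}2+\nu+\ell-\frac{s_0+s_1}2}.
\]
The exponent is less than $-m_0$. For $d=3$ this holds because $\ell=19/9$, and for $d=2$ it follows from \eqref{Param}.

For \eqref{Basic3}, Bernstein's inequality bounds the contribution of $\cC$ by $\ep_1^3M^{d/2}\la M\ra^{-k}$. Consider now $P_M\cN(u_K,u_{K'})$. If $M\le1$, we place one factor in $L^2L^{d/\delta}_1$ and the other in $L^2L^\infty_1$, and Bernstein's inequality gives $\ep_1^2M^\delta\zeta(K)\zeta(K')$. If $M\ge1$, we have the bound $\ep_1^2\zeta(K)\zeta(K')$, and $\max(K,K')\gtrsim M$. Summing gives \eqref{Basic3}.

Finally, \eqref{EqU}, \eqref{EqW} and \eqref{Tame} show that $\cL D$ is $O(\ep_1^2)$ in $L^2H^{s_j-1}_j$. Then \eqref{Embed} with $\mu=N$ gives $\|\mathbf 1_{[0,T)}D_N\|_{S_j}\lesssim\ep_1^2N^{1/2-s_j}$, and \eqref{Basic4} follows.
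\end{proof}

\section{Multilinear Estimates}\label{SecMult}

\subsection{General estimates by modulation}

To three dyadic numbers $N_1,N_2,N_3$ with minimum $M$ and maximum $K$ we attach
\begin{equation}\label{Defmu}
\mu=c_0\frac{MK_-^2}{\la M\ra^2}.
\end{equation}
The following bound on the phases is a form of \cite[Section 5.2]{GP}.

\begin{lemma}\label{LemPhase}
If $c_0$ is small enough, $\xi_1+\xi_2+\xi_3=0$ and $N_i/8\le|\xi_i|\le8N_i$, then $|p(\xi_1)\pm p(\xi_2)\pm p(\xi_3)|\ge10\mu$ for all choices of signs.
\end{lemma}

\begin{proof}
Order the lengths as $r_1\le r_2\le r_3\le r_1+r_2$. Since $p$ is increasing, every combination other than $\pm(p(r_1)+p(r_2)-p(r_3))$ has modulus at least $p(r_1)\gtrsim r_1$. Since $q$ is decreasing,
\[
p(r_1)+p(r_2)-p(r_3)\ge r_1\big(q(r_1)-q(r_1+r_2)\big)\gtrsim\frac{r_1r_2^2}{\la r_1\ra^2\la r_2\ra^2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{PropBil}
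Let $u_i$ have frequency $N_i$, let $\mu$ be given by \eqref{Defmu}, and let $b\in\{d/\delta,\infty\}$. Then
\begin{equation}\label{Bil}
\begin{split}
\|\cI P_{N_3}(u_1^\pm u_2^\pm)\|_{S_j}\lesssim N_3^{d/b}\Big[&C_{N_2}\|Q_{\ge\mu}u_1\|_{L^2L^2_1}\|u_2\|_{S_j}\\
&+C_{N_1}\|u_1\|_{S_1}\|Q_{\ge\mu}u_2\|_{L^2L^2_j}\\
&+\mu^{-1/2}C_{N_1}\|u_1\|_{S_1}\|u_2\|_{L^\infty L^2_j}\Big].
\end{split}
\end{equation}
If $b=\infty$, the first term in the bracket may be replaced by
\begin{equation}\label{BilAlt}
\|Q_{\ge\mu}u_1\|_{L^1L^\infty_1}\|u_2\|_{L^\infty L^2_j}.
\end{equation}
Furthermore,
\begin{equation}\label{Tril}
\Big|\int_0^T\!\!\int u_1^\pm u_2^\pm u_3^\pm\,dx\,dt\Big|\lesssim\big(C_{N_3}\|Q_{\ge\mu}u_1\|_{L^2L^2}+\mu^{-1/2}C_{N_1}\|u_1\|_{S_0}\big)\|u_2\|_*\|u_3\|_{S_0}.
\end{equation}
\end{proposition}

\begin{proof}
Write $u_i^<=Q_{<\mu}u_i$ and $u_i^>=Q_{\ge\mu}u_i$. Conjugations are applied after these projections, and we omit them. We have
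\begin{equation}\label{Split}
u_1u_2=u_1^>u_2+u_1^<u_2^>+u_1^<u_2^<.
\end{equation}
By Lemma \ref{LemPhase} and the space-time Fourier supports, $P_{N_3}(u_1^<u_2^<)$ is unchanged by $Q_{\ge\mu}$. By \eqref{Duhamel}, it is enough to estimate $P_{N_3}$ of the first two terms in $L^1L^2_j$, and $\mu^{-1/2}P_{N_3}$ of the third in $L^2L^2_j$. We apply Bernstein's inequality and then H\"older's inequality, in
\[
L^2L^2_1\times L^2L^b_j,\qquad L^2L^b_1\times L^2L^2_j,\qquad L^2L^b_1\times L^\infty L^2_j
\]
respectively. With \eqref{Transfer} this gives \eqref{Bil}. Using $L^1L^\infty_1\times L^\infty L^2_j$ for the first term gives \eqref{BilAlt}.

For \eqref{Tril}, replace $u_3$ by $\mathbf 1_{[0,T)}u_3$ and integrate over $\R$. The integral of $u_1^<u_2^<u_3^<$ vanishes by Lemma \ref{LemPhase}. This leaves $u_1^>u_2u_3$, $u_1^<u_2^>u_3$ and $u_1^<u_2^<u_3^>$. By \eqref{Pointwise} and the Cauchy-Schwarz inequality in the angle,
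\[
\int|f_1f_2f_3|\,dx\lesssim\int|f_1|_0\,|f_2|_0^{1/2}|f_2|_1^{1/2}\,|f_3|_0\,dx .
\]
In each product the factor with high modulation goes in $L^2_tL^2_x$. We place $u_3$ in $L^2L^\infty_0$ in the first product, and $u_1^<$ in $L^2L^\infty_0$ in the other two. The remaining factor goes in $L^\infty_tL^2_x$. Lemma \ref{LemS} then gives \eqref{Tril}.
\end{proof}

\subsection{Multiplier analysis in the presence of transport}

For a symbol $\fm$ on $\xi_1+\xi_2+\xi_3=0$, let $T_\fm(g_1,g_2,g_3)$ be the integral of $\fm\,\hat g_1(\xi_1)\hat g_2(\xi_2)\hat g_3(\xi_3)$, normalized so that $T_1=\int g_1g_2g_3\,dx$. Fix $N_0\ge2^{10}$ such that $p'(r)\le\sqrt\tau$ for $r\ge N_0/100$.

\begin{proposition}\label{PropNF}
Let $N\ge N_0$ and $M\ll N$, and let $\iota_1,\iota_2,\iota_3$ be signs. Assume that $|\partial^\gamma\fm(\xi_2,\xi_3)|\lesssim_\gamma N^{1-|\gamma|}$ for $|\xi_2|,|\xi_3|\in[N/100,100N]$, and that
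\begin{equation}\label{Null}
\fm(\xi,-\xi)=0\quad\text{if }\iota_2\ne\iota_3 .
\end{equation}
Let $f_1$ have frequency $M$ and let $f_2,f_3$ have frequency $N$. Set $H_1=\cL f_1$ and $H_i=(\cL+v\cdot\nabla)f_i$ for $i=2,3$. Then $T_\fm(f_1^{\iota_1},f_2^{\iota_2},f_3^{\iota_3})=\frac d{dt}\mathfrak B+\mathfrak R$, where
\begin{align*}
|\mathfrak B|&\lesssim\la M\ra^{d+2}\|f_1\|_{L^\infty}\|f_2\|_{L^2}\|f_3\|_{L^2},\\
|\mathfrak R|&\lesssim\la M\ra^{d+2}\big(\|H_1\|_{L^\infty}+\la M\ra\|v\|_{W^{1,\infty}}\|f_1\|_{L^\infty}\big)\|f_2\|_{L^2}\|f_3\|_{L^2}\\
&\quad+\la M\ra^{d+2}\|f_1\|_{L^\infty}\big(\|H_2\|_{L^2}\|f_3\|_{L^2}+\|f_2\|_{L^2}\|H_3\|_{L^2}\big).
\end{align*}
\end{proposition}

\begin{proof}
We use the rescaled variables $(\xi_1/M,\xi_2/N)\in\R^{2d}$, in the region where both have length in $[\frac1{20},20]$. Let
\[
\Phi=\sum_i\iota_ip(\xi_i),\qquad \fn=i\chi(|\xi_1|/M)\chi(|\xi_2|/N)\frac{\fm}{\Phi},\qquad \lambda=\la M\ra .
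\]
We claim that, in the rescaled variables,
\begin{equation}\label{nBound}
|\partial^\gamma\fn|\lesssim\lambda^{2+|\gamma|}.
\end{equation}
If $\iota_2=\iota_3$, then $\fm/N$ and $\Phi/N$ have bounded derivatives and $|\Phi|\gtrsim N$, so the claim is clear.

If $\iota_2\ne\iota_3$, then $\fm/M$ has bounded derivatives, by \eqref{Null} and Taylor's formula. The same is true of
\[
\Psi=\frac{\iota_1\Phi}M=\frac{p(\xi_1)}M\pm\int_0^1\frac{\xi_1}M\cdot\nabla p(\xi_2+s\xi_1)\,ds .
\]
By the choice of $N_0$, we have $\Psi\gtrsim q(\xi_1)-\sqrt\tau\gtrsim\lambda^{-2}$. A positive function with bounded $C^2$ norm satisfies $|\nabla\Psi|\lesssim\Psi^{1/2}$ at a fixed distance from the boundary of its domain. Hence $|\partial^\gamma\Psi|/\Psi\lesssim\lambda^{|\gamma|}$ on the support of $\fn$, for every $\gamma$. This proves \eqref{nBound}.

Now write
\[
T_\fn(g_1,g_2,g_3)=\iiint\mathcal K(y,z)\,g_1(x-y)g_2(x-z)g_3(x)\,dx\,dy\,dz .
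\]
We apply \eqref{nBound}, Plancherel's theorem, and the Cauchy-Schwarz inequality with the weight $(1+|(My,Nz)|/\lambda)^{d+2}$. The result is
\begin{equation}\label{KernelBound}
\iint|\mathcal K(y,z)|\Big(1+\frac{N|z|}\lambda\Big)dy\,dz\lesssim\lambda^{d+2}.
\end{equation}

Let $g_i=f_i^{\iota_i}$ and $\mathfrak B=T_\fn(g_1,g_2,g_3)$. In $\frac d{dt}\mathfrak B$, the terms containing $\Lambda$ add up to $T_\fm(g_1,g_2,g_3)$. The terms containing $H_i$, and $\mathfrak B$ itself, are bounded by \eqref{KernelBound}. Up to sign, what remains is $T_\fn(g_1,v\cdot\nabla g_2,g_3)+T_\fn(g_1,g_2,v\cdot\nabla g_3)$. After an integration by parts in $x$, this is the integral of $\mathcal K(y,z)g_3(x)$ against
\[
g_1(x-y)\big(v(x-z)-v(x)\big)\cdot\nabla g_2(x-z)-g_2(x-z)\dv_x\big(v(x)g_1(x-y)\big).
\]
The $L^2_x$ norm of this expression is $O\big((N|z|+\lambda)\|v\|_{W^{1,\infty}}\|f_1\|_{L^\infty}\|f_2\|_{L^2}\big)$. One more use of \eqref{KernelBound} finishes the proof.
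\end{proof}

\section{The dispersive norm}\label{SecS}

In this section we improve the bound on the second term of \eqref{Boot}.

\begin{proposition}\label{PropS}
For all $j$ and $N$,
\[
\|u_N-e^{-it\Lambda}U_N(0)\|_{S_j}\lesssim\ep_1^2\,N_-^\delta\,w_j(N).
\]
\end{proposition}

Let $\mathcal J_N(K,K')=\cI\big(|\nabla|P_N\cN(u_K,u_{K'})\big)$. Then
\begin{equation}\label{Expand}
u_N-e^{-it\Lambda}U_N(0)=\sum_{K,K'}\mathcal J_N(K,K')+\cI(|\nabla|\cC_N).
\end{equation}
By \eqref{Duhamel} and \eqref{Basic1},
\begin{equation}\label{Cubic}
\|\cI(|\nabla|\cC_N)\|_{S_j}\lesssim\ep_1^3N\la N\ra^{-s_j}.
\end{equation}
If $K\simeq K'$, then $\mathcal J_N(K,K')=0$ unless $K\gtrsim N$, and in that case $\mu\simeq NK_-^2\la N\ra^{-2}$. We apply \eqref{Bil}, with $b=d/\delta$ if $N\le1$ and $b=\infty$ otherwise, and use the first bound in \eqref{Mod}. This gives
\begin{equation}\label{HH}
\|\mathcal J_N(K,K')\|_{S_j}\lesssim\ep_1^2\,\zeta(K)w_j(K)\begin{cases}N^{\frac12+\delta}K_-^{-1},&N\le1,\\N^{3/2},&N\ge1,\end{cases}\qquad K\simeq K'.
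\end{equation}

\subsection{High modulations of the solution}

For a general element of $S_1$, the bound \eqref{Mod} with $\mu\simeq ML^2$ loses a factor $M^{-1/2}$. For the solution, this loss turns into a gain.

\begin{lemma}\label{LemHighMod}
If $M\le L\le1$ and $\mu\simeq ML^2$, then
\begin{equation}\label{HM1}
\|Q_{\ge\mu}u_M\|_{L^2L^2_1}\lesssim\ep_1^2M^\delta L^{\nu-\frac32}.
\end{equation}
If $M$ is arbitrary and $\mu\simeq M\la M\ra^{-2}$, then
\begin{equation}\label{HM2}
\|Q_{\ge\mu}u_M\|_{L^1L^\infty_1}\lesssim\ep_1^2[M]^{-\delta}.
\end{equation}
\end{lemma}

\begin{proof}
The operator $Q_{\ge\mu}$ annihilates free solutions, so we may apply it to the right side of \eqref{Expand} with $N=M$. By symmetry we assume $K\le K'$.

For $K'\le2^5L$ we use the second bound in \eqref{Mod}. We place $u_K$ in $L^2L^{d/\delta}_1$ and $u_{K'}$ in $L^\infty L^2_1$. By Bernstein's inequality, these pairs contribute at most
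\[
\ep_1^2\mu^{-1}M^{1+\delta}\sum_{K\le K'\le2^5L}\zeta(K)w_1(K')\lesssim\ep_1^2M^\delta L^{\kappa-\frac32}.
\]
For $K'>2^5L$ we have $K\simeq K'$, and we use the first bound in \eqref{Mod} together with \eqref{HH}. These pairs contribute at most
\[
\ep_1^2\mu^{-1/2}M^{\frac12+\delta}\Big(1+\sum_{L\le K\le1}K^{\kappa-\frac12}\Big)\lesssim\ep_1^2M^\delta L^{-1}L^{\nu-\frac12},
\]
because $\nu<\kappa<\frac12$. By \eqref{Cubic}, the cubic term contributes $\ep_1^3M^{1/2}L^{-1}$. This proves \eqref{HM1}.

For \eqref{HM2} we use \eqref{ModFormula}. The kernel of $e^{-is\Lambda}|\nabla|\tilde P_M$ is radial, and its $L^1$ norm is $O(M\la Ms\ra^{d/2})$. This follows by applying $\|\check f\|_{L^1}\lesssim\|f\|_{L^2}^{1-d/4}\|f\|_{H^2}^{d/4}$ to the rescaled symbol. Hence
\[
\|Q_{\ge\mu}u_M\|_{L^1L^\infty_1}\lesssim\frac M\mu\Big\la\frac M\mu\Big\ra^{d/2}\|F_M\|_{L^1L^\infty_1}\lesssim\la M\ra^{d+2}\|F_M\|_{L^1L^\infty_1},
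\]
and we conclude by \eqref{Basic3}.
\end{proof}

\subsection{Summing the interactions}

\begin{proof}[Proof of Proposition \ref{PropS}]
The bound \eqref{Cubic} is acceptable. We divide the quadratic terms in \eqref{Expand} into three cases.

\textbf{Case 1. Comparable inputs.} We sum \eqref{HH} over $K\gtrsim N$. If $N\ge1$, the sum is $O(\ep_1^2w_j(N))$ by \eqref{zeta}. If $N\le1$, it is bounded by
\[
\ep_1^2N^{\frac12+\delta}\Big(1+\sum_{N\lesssim K\le1}K^{\kappa+a-\frac12}\Big)\lesssim\ep_1^2N^{a+\delta},
\]
since $a\le\frac12$ and $\kappa>0$.

The remaining terms are $\mathcal J_N(M,K)$ with $M\ll K$, and then $K\simeq N$. For these we use \eqref{Bil} with $b=\infty$, $N_1=M$ and $N_2=K$.

\textbf{Case 2. $M\ll K$ and $N\le1$.} Here $\mu\simeq MN^2$ and $NC_N\le N^{\frac32-\nu}$. We use \eqref{HM1} for the first term of \eqref{Bil} and \eqref{Mod} for the second. This gives
\begin{align*}
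\|\mathcal J_N(M,K)\|_{S_j}&\lesssim\ep_1^2N^{1+a}\big(C_NM^\delta N^{\nu-\frac32}+M^{-\frac12}N^{-1}\zeta(M)\big)\\
&\lesssim\ep_1^2N^a(M^\delta+M^\kappa).
\end{align*}
The sum over $M\lesssim N$ is $O(\ep_1^2N^{a+\delta})$.

\textbf{Case 3. $M\ll K$ and $N>1$.} Here $\mu\simeq M\la M\ra^{-2}$. The energy part of \eqref{Boot}, together with \eqref{Mod} and \eqref{Basic1}, gives
\[
\|u_K\|_{L^\infty L^2_j}\lesssim\ep_1N^{-s_j},\qquad \|Q_{\ge\mu}u_K\|_{L^2L^2_j}\lesssim\ep_1N^{-s_j}\min(\mu^{-1/2}N^\ell,\mu^{-1}N).
\]
We use \eqref{BilAlt} and \eqref{HM2} for the first term of \eqref{Bil}. We obtain
\[
\|\mathcal J_N(M,K)\|_{S_j}\lesssim\ep_1^2N^{1-s_j}\Big([M]^{-\delta}+\zeta(M)\min(\mu^{-1/2}N^\ell,\mu^{-1}N)+\mu^{-1/2}\zeta(M)\Big).
\]
The first and third terms in the parentheses have bounded sums in $M$. The sum of the second is at most a constant times
\[
\sum_{M\le N^{-1/\kappa}}M^\kappa N^\ell+\sum_{N^{-1/\kappa}<M\le1}M^{\kappa-\frac12}N+\sum_{M\ge1}M\zeta(M)N\lesssim N^{\ell-1}+N^{\frac1{2\kappa}}+N .
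\]
Since $\ell-1=\frac1{2\kappa}>1$, the total is $O(\ep_1^2N^{\ell-s_j})$.
\end{proof}

\section{The energy bound and end of the proof}\label{SecE}

\subsection{The energy estimate}

It remains to improve the first term of \eqref{Boot}.

\begin{proposition}\label{PropE}
We have $\sup_{0\le t\le T}\|U(t)\|_Y\lesssim\ep+\ep_1^{3/2}$.
\end{proposition}

\begin{proof}
Proposition \ref{PropS} bounds the frequencies $N<N_0$ of $U(t)$ in $Y$ by $C(\ep+\ep_1^2)$, since the factor $N_-^\delta$ makes the sum converge. Let $V=\Omega^jW$ and $s=s_j$, where $j=1$ is needed only if $d=2$. By \eqref{Basic1}, we have $\|V(t)\|_{H^s}\lesssim\ep_1$, and it suffices to prove
\begin{equation}\label{Goal}
\sum_{N\ge N_0}N^{2s}\Big|\int_0^{t}\Re\la P_N\cL V,P_NV\ra_{L^2}\,dt'\Big|\lesssim\ep_1^3,\qquad 0\le t\le T .
\end{equation}
Indeed, the integrand is $\frac12\frac d{dt}\|P_NV\|_{L^2}^2$, and $\|V(0)\|_{H^s}\lesssim\ep$. Note that \eqref{Tril} also holds on $[0,t]$.

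For a given $N$, let $f_\lo=\sum_{M\ll N}f_M$ and $f_\hi=f-f_\lo$. Since $P_N$ annihilates the product of two low parts, \eqref{EqW} becomes
\begin{equation}\label{Para}
P_N\cL V=-P_N\big[\cB(U_\lo,V)+j\,\cB(\Omega U_\lo,W)+2^{j-1}\cB(W_\hi,V_\hi)\big]+\mathcal E_N,
\end{equation}
where
\[
\mathcal E_N=P_N\big[\Omega^j\cC'-\cB(D_\lo,V)-j\,\cB(\Omega D_\lo,W)\big].
\]
Whenever one argument of $\cB$ is a low part, we may apply $\tilde P_N$ to the other.

\textbf{Step 1. The error $\mathcal E_N$.} The function $D$ is real, so $\cT(D_\lo,\cdot)=\cT(\Omega D_\lo,\cdot)=0$. Hence no derivative falls on the high frequency factor, and
\[
\|\mathcal E_N\|_{L^2}\lesssim\|P_N\Omega^j\cC'\|_{L^2}+\|h-\rho\|_{W^{1,\infty}}\|\tilde P_NV\|_{L^2}+j\|\Omega D\|_{H^1}\|\tilde P_NW\|_{L^\infty}.
\]
It follows that
\[
\Big(\sum_NN^{2s}\|\mathcal E_N\|_{L^2}^2\Big)^{1/2}\lesssim\|\cC'\|_E+\ep_1\cA^2+\cA\|D\|_E .
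\]
By Lemma \ref{LemBasic}, this is $O(\ep_1^3)$ in $L^1_t$. So $\mathcal E_N$ contributes $O(\ep_1^4)$ to \eqref{Goal}.

\textbf{Step 2. Two high inputs.} Consider $\cB(W_K,V_{K'})$ with $K,K'>2^{-10}N\ge1$. Its contribution vanishes unless $K\simeq K'$. It is a sum of integrals of the type \eqref{Tril}, with $\mu\gtrsim1/K$ and at most one derivative, which costs $O(K)$. We form $u_1,u_2,u_3$ from $V_{K'}$, $W_K$, $P_N^2V$, each multiplied by $\mathbf 1_{[0,T)}$. By \eqref{Mod} and \eqref{Basic4}, the contribution to \eqref{Goal} is at most a constant times
\[
\ep_1^3\sum_{K\ge1}\sum_{N_0\le N\lesssim K}N^{2s}K^{3/2}C_K\,K^{\ell-s}K^{\ell-k}N^{\ell-s}\lesssim\ep_1^3\sum_{K\ge1}K^{\frac52+\nu+3\ell-k}.
\]
The series converges by \eqref{Param}.

\textbf{Step 3. The rotation on the low input.} Here $d=2$, $j=1$ and $s=k$. We apply \eqref{Tril} to $\cB(\Omega u_M,\tilde P_NW)$, with $u_1$ formed from $\Omega u_M$ and $u_2$ from $\mathbf 1_{[0,T)}\tilde P_NW$. We have $\mu\simeq M\la M\ra^{-2}$. Using \eqref{HM1} with $L=1$ when $M\le1$, and \eqref{Mod} when $M\ge1$, we get
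\[
C_N\|Q_{\ge\mu}\Omega u_M\|_{L^2L^2}+\mu^{-1/2}C_M\|\Omega u_M\|_{S_0}\lesssim\ep_1C_N[M]^{-\delta}.
\]
Since $s_0=3k$, \eqref{Basic4} gives $\|\mathbf 1_{[0,T)}\tilde P_NW\|_*\lesssim\ep_1N^{\ell-2k}$. After summing in $M$, the contribution to \eqref{Goal} is at most a constant times
\[
\ep_1^3\sum_{N\ge N_0}N^{2k+1}C_N\,N^{\ell-2k}N^{\ell-k}=\ep_1^3\sum_{N\ge N_0}N^{\frac32+\nu+2\ell-k}\lesssim\ep_1^3 .
\]

\textbf{Step 4. The equation for $\tilde P_NV$.} To prepare for the last term, let $H_N=(\cL+v\cdot\nabla)\tilde P_NV$. We claim that
\begin{equation}\label{HN}
\Big(\sum_{N\ge N_0}N^{2s}\|H_N\|_{L^2}^2\Big)^{1/2}\lesssim\ep_1\cA+\|\cC'\|_E .
\end{equation}
By \eqref{EqW},
\[
\cL V+\cT(W,V)=-j\,\cT(V,W)-2^{j-1}\cG(W,V)+\Omega^j\cC'.
\]
The right side is $O(\ep_1\cA+\|\cC'\|_E)$ in $H^s$. For $j=0$ this is the usual tame product estimate. For $j=1$ it is the Leibniz rule, since $\cA$ controls $AW$ in $W^{k+1,\infty}$.

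Next, $V=qh_V-i\cR\cdot v_V$, and therefore
\[
\tilde P_N\cT(W,V)-v\cdot\nabla\tilde P_NV=[q\tilde P_N,v]\cdot\nabla h_V-i\sum_l[\cR_l\tilde P_N,v]\cdot\nabla(v_V)_l .
\]
We split $v=v_\lo+v_\hi$. For $v_\lo$ we use the kernel of $A\tilde P_N$ and the mean value theorem. For $v_\hi$ we estimate the two terms of the commutator separately. This gives
\begin{align*}
\|[A\tilde P_N,v]\cdot\nabla g\|_{L^2}&\lesssim\|\nabla v\|_{L^\infty}\sum_{K\simeq N}\|g_K\|_{L^2}\\
&\quad+\min\big(\|v_\hi\|_{L^2}\|\nabla g\|_{L^\infty},\ \|v_\hi\|_{L^\infty}\|\nabla g\|_{L^2}\big).
\end{align*}
If $j=0$ we take the first entry of the minimum. If $j=1$ we take the second and use $\|v_\hi\|_{L^\infty}\lesssim N^{-k-1}\cA$. This proves \eqref{HN}.

\textbf{Step 5. The main term.} Let $\tilde P_NV=f+ig$ with $f,g$ real, and let $M\ll N$. Then $\Re\la P_N\cB(U_M,V),P_NV\ra_{L^2}=\mathrm I+\mathrm{II}+\mathrm{III}$, where
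\begin{align*}
\mathrm I&=\int(v_M\cdot\nabla q^{-1}f)\,qP_N^2f+\sum_l\int(v_M\cdot\nabla\cR_lg)\,\cR_lP_N^2g,\\
\mathrm{II}&=\int(\cR g\cdot\nabla\rho_M)\,qP_N^2f+\sum_l\int(\cR g\cdot\nabla P_Mv_l)\,\cR_lP_N^2g,\\
\mathrm{III}&=\int\big(\rho_M\,q^{-1}f-G\rho_M\,Gq^{-1}f\big)\,|\nabla|GP_N^2g .
\end{align*}
Each is a finite sum of forms $T_\fm(f_1^{\iota_1},f_2^{\iota_2},f_3^{\iota_3})$ with $f_1=AU_M$, $f_2=f_3=\tilde P_NV$ and $|\partial^\gamma\fm|\lesssim N^{1-|\gamma|}$. We check that the symbols can be chosen to satisfy \eqref{Null}.

In each integral of $\mathrm I$, the two high frequency inputs are the same function, so we may symmetrize the symbol in $(\xi_2,\xi_3)$. On $\xi_3=-\xi_2$, both symbols equal $i\xi_2\varphi(\xi_2/N)^2$. This is odd, so the symmetrized symbols vanish there.

In $\mathrm{II}$, the derivative on the low frequency input supplies the factor $\xi_1=-(\xi_2+\xi_3)$.

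In $\mathrm{III}$, the inputs $f$ and $g$ carry even multipliers $\beta(\xi_2)$ and $\tilde\beta(\xi_3)$. Write $f=\frac12(f_2+\bar f_2)$ and $g=\frac1{2i}(f_2-\bar f_2)$. The two terms with opposite signs combine into a single form with symbol
\[
\frac1{4i}\big(\beta(\xi_3)\tilde\beta(\xi_2)-\beta(\xi_2)\tilde\beta(\xi_3)\big),
\]
which vanishes on $\xi_3=-\xi_2$.

We may therefore apply Proposition \ref{PropNF}, with $H_1=A|\nabla|F_M$ and $H_2=H_3=H_N$. We multiply by $N^{2s}$ and sum in $M$ and $N$. By Bernstein's inequality,
\[
\sum_M\la M\ra^{d+2}\|U_M(t)\|_{L^\infty}\lesssim\|U(t)\|_{H^{10}}\lesssim\ep_1 ,
\]
so the boundary terms are $O(\ep_1^3)$. By \eqref{HN} and the Cauchy-Schwarz inequality in $N$, the remainders are bounded by a constant times
\[
\ep_1^2\sum_M\la M\ra^{d+2}M\|F_M\|_{L^1L^\infty}+\int_0^T\big(\ep_1^2\cA^2+\ep_1\cA\|\cC'\|_E\big)\,dt .
\]
This is $O(\ep_1^4)$ by Lemma \ref{LemBasic}, because $d+3<\frac{13}2$. This proves \eqref{Goal}.
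\end{proof}

\subsection{End of the proof}\label{SecEnd}

\begin{proof}[Proof of Theorem \ref{Main}]
In the variables $(\sqrt\tau h,v)$, the system \eqref{EP} is symmetric hyperbolic. Its source $\nabla\phi$ is a smooth function of $h$ on a small ball of $H^s$, with values in $H^s$, for $s\ge2$. The classical theory \cite{Kat} gives a local solution in $C([0,T];H^{s_0})$, unique in $C([0,T];H^k)$. It stays irrotational, and it can be continued as long as its $H^{s_0}$ norm stays small.

If $d=2$, every rotation of the solution is again a solution. Since $k\le s_0-1$, the energy estimate for differences bounds the difference quotients in the angle in $H^k$. Hence $\Omega(h,v)\in L^\infty H^k$. It solves a linear symmetric hyperbolic system, so it is continuous in $H^k$. Thus $U\in C([0,T];E)$.

By \eqref{Duhamel}, replacing $T$ by $T'$ changes $u_N$ in $S_j$ by $O(|T'-T|N\la N\ra^{-s_j})$, which is $O(|T'-T|w_j(N))$. So $\mathcal X(T)$ is finite and continuous, and $\mathcal X(0+)\lesssim\ep$. As long as $\mathcal X(T)$ is small, Propositions \ref{PropS} and \ref{PropE} give
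\[
\mathcal X(T)\lesssim\ep+\mathcal X(T)^{3/2}.
\]
If $\ep_0$ is small, it follows by continuity that $\mathcal X(T)\lesssim\ep$ on the whole interval of existence. The solution is therefore global. Proposition \ref{PropE} and \eqref{Basic2} give the bound in $X$.

The norm of $\cU^2_0$ controls the $2$-variation $\sup(\sum_l\|g(t_{l+1})-g(t_l)\|_{L^2}^2)^{1/2}$, as one checks on atoms. Hence each $e^{it\Lambda}U_N(t)$ has finite $2$-variation on $[0,\infty)$, and so it converges in $L^2$ as $t\to\infty$. The very low frequencies are uniformly small by Proposition \ref{PropS}. The very high frequencies are uniformly small in $H^s$, $s<k$, by the $H^k$ bound. So $e^{it\Lambda}U(t)$ converges in $H^s$, which is the scattering statement.

Finally, $\|(\rho,v)(t)\|_{L^\infty}$ is square integrable in time, and it is Lipschitz in time by \eqref{EP}. It therefore tends to $0$.
\end{proof}

\end{document}
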